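\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\tG}{\widetilde{\Gamma}_n^k}
\newcommand{\ul}{\underline}
\newcommand{\PI}{\pmb{\Pi}}
\newcommand{\Def}{\textbf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Realizing homotopy operations in two degrees]{An elementary proof of the realizability criterion for homotopy operations in two degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Baues and Frankland determined which $\Pi$-algebras concentrated in two degrees arise from spaces. Their two proofs rest on theorems of Baues, one on realizing the Hurewicz homomorphism and one on $k$-invariants. In this note, we prove the criterion in full generality from textbook facts about attaching cells. The map appearing in the criterion is the structure map of a skeleton of an Eilenberg-MacLane space, and both implications are obtained by mapping out of that skeleton.
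\end{abstract}

\maketitle

\section{Realization problem in two degrees}

A pointed map $\alpha \colon S^j \to S^{j_1} \vee \ldots \vee S^{j_r}$ acts on the homotopy groups of every pointed space $X$ by precomposition,
\[
\alpha^* \colon \pi_{j_1} X \times \ldots \times \pi_{j_r} X \to \pi_j X.
\]
A graded group equipped with all these operations is called a $\Pi$-algebra.

\begin{definition}
Write $\PI$ for the pointed homotopy category of finite wedges of spheres of positive dimensions. A \Def{$\Pi$-algebra} is a contravariant functor $\ul{A}$ from $\PI$ to sets that turns wedges into products; put $A_j := \ul{A}(S^j)$. It is \Def{realizable} if it is isomorphic to $\pi_* X := [-,X]$ for some pointed space $X$.
\end{definition}

We consider the case where only two groups, $A_n$ and $A_{n+k}$, may be non-zero, with $n \geq 2$ and $k \geq 1$. The operations are then recorded by one homomorphism $\eta \colon \tG(A_n) \to A_{n+k}$, and the problem is to decide from $\eta$ whether $\ul{A}$ is realizable.

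\subsection*{Background on the problem}

J.H.C.~Whitehead realized prescribed homotopy groups, with their $\pi_1$-action, by attaching cells \cite{Whitehead49}. He also introduced the groups $\Ga_j X$ and used them to construct and classify simply connected $4$-dimensional complexes \cite{Whitehead50}. Baues and Goerss \cite[\S 1, 2]{BG} related homotopy operations to Whitehead's groups by a natural transformation $\ga$.

The problem above was solved by Baues and Frankland \cite[Theorem 4.2]{BF}: $\ul{A}$ is realizable exactly when $\eta$ factors through the map $\ga$ of the space $K(A_n,n)$. We know of two proofs, both in \cite[\S 4]{BF}. The first completes a factorization to an abstract exact sequence, and obtains a space from the theorem on the realizability of the Hurewicz homomorphism \cite[Theorem 3.4.7]{Baues96}. The second classifies two-stage spaces by their $k$-invariants, and recovers the operations from the $k$-invariant by \cite[Theorem 2.5.10 (b)]{Baues96}.

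\subsection*{Main results and organization}

We prove the criterion without either of these theorems, and without $k$-invariants, cohomology, or Whitehead's exact sequence. Let $W$ be the $(n+k)$-skeleton of $K(A_n,n)$. The condition is necessary because $W$ maps to every realization. It is sufficient because a factorization extends to a homomorphism $\pi_{n+k} W \to A_{n+k}$, and every such homomorphism is induced by a map to a two-stage space.

Section \ref{sec:Functors} recalls the structure map $\eta$. Section \ref{sec:Criterion} contains the argument (Lemma \ref{Skeleton} and Theorem \ref{Criterion}). Section \ref{sec:Proofs} supplies direct proofs of the known facts that enter the \emph{statement} of the criterion, so that no result of \cite{BF} is assumed.

The individual techniques are classical. The splitting in Lemma \ref{Skeleton}\,(2) is standard in the theory of Whitehead's groups; see for instance \cite[\S 3]{Benkhalifa}. Imposing relations on a homotopy group by attaching cells is the method of \cite{Whitehead49} \cite{Whitehead50}. The map from $W$ to a realization is built as in the usual proof of uniqueness of Eilenberg-MacLane spaces \cite[Proposition 4.30]{Hatcher}. Our contribution is to show that these suffice, once $\ga$ is read on the skeleton.

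\subsection*{Notations and conventions}

Fix $n \geq 2$ and $k \geq 1$, and put $m := n+k \geq 3$. A $\Pi$-algebra is called \Def{$2$-stage} if it vanishes outside degrees $n$ and $m$. The letters $A$ and $B$ denote arbitrary abelian groups. Spaces and maps are pointed, $Y^{(j)}$ is the $j$-skeleton of a CW-complex $Y$, and products of CW-complexes carry the CW topology. We use the following facts about a connected CW-complex $Y$.
\begin{itemize}
\item[(C1)] Attaching cells of dimensions greater than $j$ induces an isomorphism on $\pi_i$ for $i<j$ and a surjection on $\pi_j$. By attaching cells, one can kill the homotopy groups above degree $m$ and leave the others unchanged; the result is denoted $P_m Y$ \cite[\S 4.1]{Hatcher}.
\item[(C2)] If $Y$ is simply connected and $Y'$ is obtained from $Y$ by attaching $j$-cells, $j \geq 3$, then $\pi_j(Y',Y)$ is free abelian on these cells, by the relative Hurewicz theorem \cite[Theorem 4.32]{Hatcher}. Hence $\pi_{j-1} Y'$ is the quotient of $\pi_{j-1} Y$ by the subgroup generated by the attaching maps.
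\end{itemize}

\section{Homotopy operation functors} \label{sec:Functors}

The following definitions are those of \cite[\S 1]{BG} and \cite[\S 2]{BF}. Discarding degree $m$ is a functor from $\Pi$-algebras concentrated in degrees $n, \ldots, m$ to those concentrated in degrees $n, \ldots, m-1$. Let $L$ be its left adjoint. Regard $A$ as a $\Pi$-algebra concentrated in degree $n$, and put
\[
\tG(A) := (LA)_m.
\]
For a $2$-stage $\Pi$-algebra $M$ with $M_n = A$, the \Def{structure map}
\[
\eta_M \colon \tG(A) \to M_m
\]
is the degree $m$ part of the counit $LA \to M$. It determines $M$, by the case $\varphi = \mathrm{id}$ of the next lemma, which is part of \cite[Proposition 1.6]{BG}.

\begin{lemma} \label{Structure}
Let $M$ and $M'$ be $2$-stage $\Pi$-algebras with $M_n = M'_n = A$, and let $\varphi \colon M_m \to M'_m$ be a homomorphism. Then $(\mathrm{id}_A, \varphi)$ is a morphism of $\Pi$-algebras if and only if $\eta_{M'} = \varphi \circ \eta_M$.
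\end{lemma}

\begin{proof}
A direct verification is given in Section \ref{sec:Proofs}.
\end{proof}

\begin{definition}
A \Def{marked space} is a path-connected space $Y$ with $\pi_j Y = 0$ for all $j<m$ other than $n$, together with an identification $\pi_n Y = A$. A \Def{marked map} is a map between marked spaces inducing the identity of $A$.
\end{definition}

The homotopy groups of a marked space $Y$ in degrees at most $m$ form a $2$-stage $\Pi$-algebra. Denote its structure map by $\eta_Y \colon \tG(A) \to \pi_m Y$. By naturality of the counit, a marked map $g \colon Y \to Y'$ satisfies
\begin{equation} \label{Natural}
\eta_{Y'} = \pi_m(g) \circ \eta_Y.
\end{equation}

\section{Criterion for realizability} \label{sec:Criterion}

Whitehead's group of a CW-complex $Y$ is
\[
\Ga_m Y := \im \left( \pi_m Y^{(m-1)} \to \pi_m Y^{(m)} \right),
\]
and the inclusion $Y^{(m)} \subseteq Y$ induces $i \colon \Ga_m Y \to \pi_m Y$. For marked CW-complexes, the transformation of \cite[\S 2]{BG} is a homomorphism
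\[
\ga_Y \colon \tG(A) \to \Ga_m Y
\]
which is natural in $Y$ and satisfies $i \circ \ga_Y = \eta_Y$. We use nothing else about it; see also Remark \ref{DefGamma}.

Let $K$ be a CW-complex of type $K(A,n)$. By naturality of $\ga$, the choice of model is immaterial, and we take one whose $(n-1)$-skeleton is a point. Put
\[
W := K^{(m)}.
\]
By (C1), $W$ is a marked space. By definition, $\Ga_m K$ is a subgroup of $\pi_m W$.

\begin{lemma} \label{Skeleton}
\begin{enumerate}
\item The structure map $\eta_W$ is $\ga_K$ followed by the inclusion $\Ga_m K \subseteq \pi_m W$.
\item The subgroup $\Ga_m K$ is a direct summand of $\pi_m W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inclusion $W \subseteq K$ induces the identity $\Ga_m W = \Ga_m K$, so $\ga_W = \ga_K$. Moreover $\eta_W = i \circ \ga_W$, and here $i$ is the inclusion since $W^{(m)} = W$.

(2) By the exact sequence of the pair $(W, K^{(m-1)})$, the quotient $\pi_m W / \Ga_m K$ embeds in $\pi_m(W, K^{(m-1)})$. As $m \geq 3$, the complex $K^{(m-1)}$ is simply connected, and this relative group is free abelian by (C2). So the quotient is free abelian, and the projection onto it splits.
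\end{proof}

\begin{theorem}[Criterion of Baues and Frankland] \label{Criterion}
Let $\ul{A}$ be a $2$-stage $\Pi$-algebra with $A_n = A$, $A_{n+k} = B$, and structure map $\eta \colon \tG(A) \to B$. Then $\ul{A}$ is realizable if and only if some homomorphism $f$ makes the following diagram commute:
\[
\xymatrix{
\tG(A) \ar[r]^-{\ga_K} \ar[dr]_{\eta} & \Ga_{n+k} K(A,n) \ar@{-->}[d]^{f} \\
& B.
}
\]
\end{theorem}

\begin{proof}
($\Rightarrow$) Let $X$ realize $\ul{A}$, so that $X$ is a marked space with $\pi_m X = B$ and $\eta_X = \eta$. Map each sphere of the wedge $K^{(n)}$ to $X$ by a representative of its class in $\pi_n K = A = \pi_n X$. The induced map $\pi_n K^{(n)} \to A$ agrees with the surjection induced by $K^{(n)} \subseteq K$. It therefore kills the attaching maps of the $(n+1)$-cells, and our map extends over $K^{(n+1)}$. It extends over the remaining cells of $W$ because $\pi_j X = 0$ for $n<j<m$. The result is a marked map $g \colon W \to X$. Let $f$ be the restriction of $\pi_m(g)$ to $\Ga_m K$. By \eqref{Natural} and Lemma \ref{Skeleton}\,(1),
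\[
\eta = \pi_m(g) \circ \eta_W = f \circ \ga_K.
\]

($\Leftarrow$) By Lemma \ref{Skeleton}\,(2), $f$ extends to a homomorphism $F \colon \pi_m W \to B$. Consider the surjection
\[
\pi_m \bigl( W \times K(B,m) \bigr) = \pi_m W \oplus B \longrightarrow B, \qquad (x,b) \mapsto F(x) + b.
\]
Attach $(m+1)$-cells to $W \times K(B,m)$ along generators of its kernel, apply $P_m$, and call the result $X$. By (C1) and (C2), the homotopy groups of $X$ are $A$ in degree $n$, $B$ in degree $m$, and zero otherwise. The inclusion $W = W \times \{*\} \subseteq X$ is a marked map inducing $F$ on $\pi_m$. By \eqref{Natural} and Lemma \ref{Skeleton}\,(1),
\[
\eta_X = F \circ \eta_W = f \circ \ga_K = \eta.
\]
Hence $\pi_* X \cong \ul{A}$, by Lemma \ref{Structure}.
\end{proof}

\begin{example}
For $A = \Z$ and $k=1$, we can take $W = S^n$. Then $\Ga_{n+1} K = \pi_{n+1} S^n$ is generated by the Hopf class $h$, and the realization of $f \circ \ga_K$ constructed above is
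\[
P_{n+1} \left( \bigl( S^n \times K(B,n+1) \bigr) \cup_{(h,\,-f(h))} e^{n+2} \right).
\]
\end{example}

The statement in \cite{BF} also records a homological description of the target of $\ga_K$, which comes from \cite{Whitehead50}. It played no role in the proof above.

\begin{lemma} \label{Homology}
There is a natural isomorphism $H_{n+k+1} K(A,n) \cong \Ga_{n+k} K(A,n)$.
\end{lemma}

\begin{proof}
This too is verified in Section \ref{sec:Proofs}.
\end{proof}

\subsection*{Relationship to $k$-invariants}

The second proof in \cite{BF} amounts to the following steps. One transports $f$ to homology by Lemma \ref{Homology}, lifts it along the universal coefficient surjection
\[
H^{m+1}(K;B) \to \Hom(H_{m+1} K, B),
\]
and takes the two-stage space $X$ with the resulting $k$-invariant. One must then show that $i \colon \Ga_m X \to \pi_m X$ is the original map $f$, and this is where \cite[Theorem 2.5.10 (b)]{Baues96} enters.

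In our proof, the extension of $f$ to $F$ takes the place of the lift, and the other steps are replaced by the attachment of cells. Since $F$ itself prescribes the attaching maps, the effect on $\pi_m$ is known by construction, and no comparison theorem is required.

\section{Proofs} \label{sec:Proofs}

\subsection*{Structure maps}

\begin{proof}[Proof of Lemma \ref{Structure}]
($\Rightarrow$) This is naturality of the counit.

($\Leftarrow$) We check that $(\mathrm{id}_A,\varphi)$ commutes with every operation. Inputs and outputs outside degrees $n$ and $m$ are zero. After collapsing the spheres with such inputs, we need only treat maps $S^j \to U \vee V$ with $j \in \{n,m\}$, where $U$ is a finite wedge of $n$-spheres and $V$ is a finite wedge of $m$-spheres. The cells of $U \times V$ outside $U \vee V$ have dimension $n+m \geq m+2$, so (C1) gives
\[
\pi_j(U \vee V) = \pi_j U \oplus \pi_j V.
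\]
Sums of maps give sums of operations, so the summands can be treated separately. The group $\pi_n V$ is zero. Elements of $\pi_n U$ and $\pi_m V$ act as integral linear combinations, which $\mathrm{id}_A$ and $\varphi$ preserve.

Finally, let $\alpha \in \pi_m U$ and $a_1, \ldots, a_r \in A$. Regard the $a_i$ as elements of $LA$ via the unit, and form $t := \alpha^*(a_1, \ldots, a_r) \in (LA)_m$. The counits $LA \to M$ and $LA \to M'$ send $a_i$ to $a_i$. Thus $\alpha^*(a_1, \ldots, a_r)$ equals $\eta_M(t)$ in $M$, and equals $\eta_{M'}(t) = \varphi(\eta_M(t))$ in $M'$.
\end{proof}

\begin{remark} \label{DefGamma}
Lemma \ref{Skeleton}\,(1) can serve as the definition of $\ga_K$, so that even its existence need not be quoted from \cite{BG}. Indeed, all classes in $\pi_n W$ come from $K^{(m-1)}$, so operations from degree $n$ to degree $m$ take values in $\Ga_m K$. By the decomposition of operations just given, $A$ and $\Ga_m K$ form a sub-$\Pi$-algebra of the truncation of $\pi_* W$. By naturality of the counit, $\eta_W$ takes values in $\Ga_m K$.
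\end{remark}

\subsection*{Homology of Eilenberg-MacLane spaces}

\begin{proof}[Proof of Lemma \ref{Homology}]
For $j \geq 3$, (C2) identifies $C_j := \pi_j(K^{(j)}, K^{(j-1)})$ with the group of cellular $j$-chains of $K$. The differential is the composite
\[
C_{j+1} \xrightarrow{\partial_j} \pi_j K^{(j)} \xrightarrow{q_j} C_j
\]
of maps from the exact sequences of pairs. For $j \geq m$, the map $\partial_j$ is surjective, since $\pi_j K^{(j+1)} = \pi_j K = 0$. Hence the boundaries in $C_{m+1}$ form the subgroup $\im q_{m+1} = \ker \partial_m$, while the cycles form the subgroup $\partial_m^{-1}(\ker q_m) = \partial_m^{-1}(\Ga_m K)$. So $\partial_m$ induces an isomorphism $H_{m+1} K \to \Ga_m K$, which is Whitehead's boundary map.
\end{proof}

\end{document}
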